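\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\str}{\rightsquigarrow}
\newcommand{\K}{\mathcal K}
\newcommand{\eor}{\hfill$\lhd$}

\title{Fixed points and chaotic dynamics\\ for maps stretching along the paths,\\
directly from Brouwer's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This note gives a short proof of the fixed point theorem on which the
``Stretching Along the Paths'' method rests. A map $\psi$ is continuous on a
compact subset $\K$ of a topological $N$-dimensional cube, and every path
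joining two given opposite faces has a subpath in $\K$ whose image again joins
these faces inside the cube. The conclusion is that $\psi$ has a fixed point in
$\K$. The result is due to Papini and Zanolin \cite{PaZa-04} for $N=2$ and to
Pireddu and Zanolin \cite{PiZa-07} for arbitrary $N$. It is the central theorem
of Pireddu's thesis \cite[Theorem 1.2.20]{Pi-09}, whose formulation we follow.
For the history and the applications of the method, see \cite{Pa-23}.

The proofs known to us in arbitrary dimension obtain a continuum from a
continuation theorem, approximate it by paths, and pass to a limit. We need
none of these steps. We write down a continuous self-map of the cube whose
fixed points are exactly those of $\psi$ in $\K$, and we apply Brouwer's
theorem once. The whole proof consists of Lemma \ref{lem-co} and the paragraph
following Theorem \ref{th-fp}. Its only other tools are Tietze's theorem and
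the intermediate value theorem.

The remaining pages recover the statements that accompany the fixed point
theorem in \cite{Pi-09}. In Subsection \ref{sub-dim} the same lemma yields the
connectedness, dimension and essentiality properties of cutting sets, for which
\cite{Pi-09} appeals to a theorem of Fitzpatrick, Massab\`o and Pejsachowicz
\cite{FiMaPe-86}. Subsection \ref{sub-per} treats periodic points and
prescribed itineraries, and Section \ref{sec-ch} treats chaotic dynamics.
Topological degree is never used, and no result of \cite{Pi-09,PiZa-07} is
assumed.

\section*{Notations}

Let $N\ge2$. We put $I:=[0,1]$, $B:=I^{N-1}$ and $Q:=B\times I=I^N$. Points of
$Q$ are written $x=(u,t)$ with $u\in B$ and $t\in I$, and $p(u,t):=u$ is the
projection. The \emph{left face}, the \emph{right face} and the \emph{lateral
boundary} of $Q$ are
\[
Q_\ell:=B\times\{0\},\qquad Q_r:=B\times\{1\},\qquad L:=\partial B\times I.
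\]
We denote by $c$ the centre of $B$ and set $\pi:=p-c$. Distances in $Q$ are
Euclidean.

\medskip\noindent
We use \emph{Brouwer's theorem} (a continuous map $Q\to Q$ has a fixed point)
and \emph{Tietze's theorem} (a continuous map from a closed subset of $Q$ into
$B$ extends to a continuous map $Q\to B$).

\medskip\noindent
By $\dim$ we mean covering dimension. A space has dimension at least $n$
\emph{at a point} if every neighbourhood of the point has dimension at least
$n$. A map is \emph{essential} if it is not homotopic to a constant. In the
statements involving these notions we also use two textbook facts
\cite[Chapters III, V and VI]{HuWa-41}. First, for separable metric spaces,
dimension does not increase on passing to a subspace, and a finite union of
closed sets of dimension at most $n$ has dimension at most $n$ (\emph{sum
theorem}). Second, a map from a closed subset of a compact metric space into a
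sphere extends to the whole space if it is homotopic to a constant
(\emph{Borsuk's extension theorem}).

\section{Fixed points for maps with one expansive direction}\label{sec-fp}

For a map $\psi=(g,\tau)$ with values in $B\times I$, the fixed point problem
splits into a transversal equation $g(u,t)=u$ and a longitudinal equation
$\tau(u,t)=t$. In \cite{PiZa-07,Pi-09} the transversal equation is solved first,
and the Leray--Schauder theorem provides a continuum of solutions joining the
two faces. As the hypothesis speaks only of paths, the continuum is then
approximated by paths, the longitudinal equation is solved on each of them, and
a limit is taken. Feltrin \cite{Fe-17}, extending a theorem of Papini and
Zanolin \cite{PaZa-07} to cylinders over absolute retracts, goes through the
same steps with the fixed point index. The continuum can also be obtained
without degree theory \cite{KuSoTu-00,SoSo-21,Dy-26}, but this replaces only
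the first step.

We solve the longitudinal equation first. Its solution set meets every path
between the faces, and this alone allows the transversal equation to be solved
on it. The ingredients have precedents. The planar proof in
\cite[Theorem 1.1.3]{Pi-09} starts from such a set, and then extracts a
continuum from it. The signed distance used below is the function by which
Pireddu and Zanolin represent a cutting set as a zero set
\cite[Lemma 1.2.2]{Pi-09}. Our Lemma \ref{lem-co} could also be deduced from
their version of the Hurewicz--Wallman Intersection Lemma
\cite[Theorem 1.2.9]{Pi-09}; in Holszty\'nski's terminology \cite{Ho-76}, it
says that $p$ is a universal map on every cutting set. Self-maps resembling
\eqref{eq-T} occur in \cite{SoSo-21} and in \cite[Lemma 1.1.15]{Pi-09}, where
they serve to construct a continuum. Our contribution is to observe that no
continuum is needed in any dimension, and that the signed distance turns $\psi$
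directly into a self-map of the cube.

\subsection{Cutting sets and a coincidence lemma}\label{sub-cut}

\begin{definition}\label{def-cut}
A \emph{crossing} is a path $\gamma:I\to Q$ with $\gamma(0)\in Q_\ell$ and
$\gamma(1)\in Q_r$. A \emph{cutting set} is a compact subset of $Q$ that meets
every crossing.
\end{definition}

\noindent
In the language of \cite{Pi-09}, such a set \emph{cuts the arcs} between
$Q_\ell$ and $Q_r$. It is nonempty, and it is allowed to meet the two faces.

\begin{lemma}[Coincidence Lemma]\label{lem-co}
If $S$ is a cutting set and $g:S\to B$ is continuous, then $g(u,t)=u$ for some
$(u,t)\in S$.
\end{lemma}

\begin{proof}
Extend $g$ to a continuous map $Q\to B$. Let $U$ be the set of points that can
be reached from $Q_\ell$ by a path in $Q\setminus S$, and put
\[
\delta(x):=\begin{cases}
\phantom{-}\dist(x,S)&\text{if }x\in U,\\
-\dist(x,S)&\text{if }x\in Q\setminus U.
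\end{cases}
\]
A ball of $Q$ that misses $S$ is convex, so it lies in $U$ or in
$Q\setminus U$. Hence $\delta$ is continuous off $S$. It is also continuous at
the points of $S$, because $|\delta|=\dist(\cdot,S)$.

If $(u,t)\in U$, the segment from $(u,t)$ to $(u,1)$ meets $S$, since otherwise
some crossing would miss $S$. Thus $0\le\delta(u,t)\le1-t$. If $(u,t)\notin U$,
the segment from $(u,0)$ to $(u,t)$ meets $S$, by the definition of $U$. Thus
$-t\le\delta(u,t)\le0$. Therefore
\begin{equation}\label{eq-T}
T(u,t):=\bigl(g(u,t),\;t+\delta(u,t)\bigr)
\end{equation}
maps $Q$ continuously into itself, and it has a fixed point $(u,t)$ by
Brouwer's theorem. There $g(u,t)=u$ and $\delta(u,t)=0$, and the latter means
that $(u,t)\in S$.
\end{proof}

\subsection{Stretching along the paths}\label{sub-sap}

\begin{definition}\label{def-or}
Let $h$ be a homeomorphism of $Q$ onto a subset $X$ of a metric space $Z$. The
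\emph{sides} of $X$ are $X_\ell:=h(Q_\ell)$ and $X_r:=h(Q_r)$, and its
\emph{contour} is $\vartheta X:=h(\partial Q)$. The pair
$\widetilde X:=(X,X_\ell\cup X_r)$ is an \emph{oriented $N$-dimensional
rectangle} of $Z$. The crossings and the cutting sets of $X$ are the images
under $h$ of those of $Q$.
\end{definition}

\begin{definition}\label{def-sap}
Let $\widetilde X,\widetilde Y$ be oriented $N$-dimensional rectangles of $Z$,
let $\psi:Z\supseteq D_\psi\to Z$ be a map, and let $\K\subseteq X\cap D_\psi$
be compact. The pair $(\K,\psi)$ \emph{stretches $\widetilde X$ to
$\widetilde Y$ along the paths}, in symbols
$(\K,\psi):\widetilde X\str\widetilde Y$, if $\psi$ is continuous on $\K$ and
the following holds. For every crossing $\gamma$ of $X$ there is an interval
$[a,b]\subseteq I$ such that
\[
\gamma([a,b])\subseteq\K,\qquad \psi(\gamma([a,b]))\subseteq Y,
\]
and $\psi(\gamma(a))$, $\psi(\gamma(b))$ lie on different sides of $Y$.
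\end{definition}

\noindent
The condition is unaffected by reversing or reparametrizing $\gamma$. We can
now state the main theorem, which is \cite[Theorem 1.2.20]{Pi-09} and, for
$N=2$, \cite[Theorem 1.1.3]{Pi-09}.

\begin{theorem}\label{th-fp}
Let $\widetilde X$ be an oriented $N$-dimensional rectangle of a metric space
$Z$, let $\psi:Z\supseteq D_\psi\to Z$ be a map, and let
$\K\subseteq X\cap D_\psi$ be compact. If
$(\K,\psi):\widetilde X\str\widetilde X$, then $\psi$ has a fixed point in
$\K$.
\end{theorem}

\begin{proof}
Identify $X$ with $Q$ through $h$. On the compact set
$\K':=\K\cap\psi^{-1}(X)$ write $\psi=(g,\tau)$, with $g:\K'\to B$ and
$\tau:\K'\to I$ continuous, and consider the compact set
\[
S:=\{(u,t)\in\K':\ \tau(u,t)=t\}.
\]
Every crossing has a subpath in $\K'$ with $\tau=0$ at one end and $\tau=1$ at
the other. The function $\tau-t$ is nonpositive at the former end and
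nonnegative at the latter, so it vanishes somewhere on the subpath. Hence $S$
is a cutting set. Lemma \ref{lem-co} gives $(u,t)\in S$ with $g(u,t)=u$, that
is, $\psi(u,t)=(u,t)$.
\end{proof}

\begin{remark}
For this choice of $S$ and $g$, the fixed points of the map \eqref{eq-T} are
precisely the fixed points of $\psi$ in $\K$. Some form of Brouwer's theorem
has to enter any proof: applied to $\psi(u,t)=(f(u),t)$, Theorem \ref{th-fp}
gives a fixed point for every continuous $f:B\to B$, as noted in
\cite[Section 3]{Fe-17}.\eor
\end{remark}

\subsection{Connectedness and dimension of cutting sets}\label{sub-dim}

This subsection is needed only for the description of the sets of points with a
given forward itinerary. Its content belongs to the classical theory of
separators (see \cite{HuWa-41}, and \cite[Section 2]{Dy-26} for the approach to
connectedness through unicoherence). We derive it from Lemma \ref{lem-co}, with
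the help of two observations.
\begin{itemize}
\item[(A)] The intersection of a chain of cutting sets is a cutting set,
because their traces on a crossing form a chain of nonempty compact sets.
\item[(B)] If a continuous map $H:I^M\to Q$ sends the left and right faces of
$I^M$ into $Q_\ell$ and $Q_r$ respectively, then it sends crossings to
crossings. So the preimage under $H$ of a cutting set is a cutting set of $I^M$.
\end{itemize}

\begin{lemma}\label{lem-dim}
Every cutting set $S$ satisfies $\dim S\ge N-1$ and $\dim(S\cap L)\ge N-2$, and
the map $\pi:S\cap L\to\mathbb R^{N-1}\setminus\{0\}$ is essential.
\end{lemma}

\begin{proof}
Suppose that $\dim S\le N-2$. Cover $S$ by finitely many nonempty relatively
open sets $V_i$ of diameter less than $1/4$, no point lying in more than $N-1$
of them. Choose points $a_i\in V_i$ and a subordinate partition of unity
$(\lambda_i)$, and put $q:=\sum_i\lambda_i\,p(a_i)$. Then $\|p-q\|<1/4$ on $S$,
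and $q(S)$ lies in finitely many proper affine subspaces of $\mathbb R^{N-1}$.
So there is $b\notin q(S)$ with $\|b-c\|<1/4$. The map $g:=b+p-q$ sends $S$
into $B$ and never agrees with $p$, contrary to Lemma \ref{lem-co}.

The trace of $S$ on the face $\{u_1=0\}\subseteq L$ is a cutting set of that
$(N-1)$-dimensional cube. It is therefore nonempty, and for $N\ge3$ it has
dimension at least $N-2$ by the first part.

Finally, suppose that $\pi$ is not essential on $S\cap L$. By radial
projection, $p:S\cap L\to\partial B$ is then homotopic to a constant, so it has
a continuous extension $F:S\to\partial B$ by Borsuk's theorem. Lemma
\ref{lem-co}, applied to $g:=2c-F:S\to\partial B$, gives $(u,t)\in S$ with
$u=2c-F(u,t)$. Then $u\in\partial B$, so $F(u,t)=u$. This forces $u=c$, which
is absurd.
\end{proof}

\begin{lemma}\label{lem-min}
Every cutting set contains a connected cutting set $C$ whose dimension is at
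least $N-1$ at each of its points.
\end{lemma}

\begin{proof}
By (A) and Zorn's lemma, the given set contains a minimal cutting set $C$.

Suppose that $C$ is the union of two disjoint nonempty compact sets $C_0,C_1$.
By minimality, for $i=0,1$ some crossing $\gamma_i$ misses $C_i$. Define
$H:I^2\to Q$ by
\[
H(s,t):=(1-s)\gamma_0(t)+s\gamma_1(t).
\]
By (B), $H^{-1}(C)$ is a cutting set of $I^2$. Apply Lemma \ref{lem-co} to the
function equal to $i$ on $H^{-1}(C_i)$. We get $i\in\{0,1\}$ and $t\in I$ with
$(i,t)\in H^{-1}(C_i)$, that is, $\gamma_i(t)\in C_i$. This contradiction shows
that $C$ is connected.

Now let $V$ be an open subset of $Q$ that meets $C$. By minimality, some
crossing $\gamma$ misses the compact set $C\setminus V$, and we may take
$\gamma$ piecewise affine. For small $\varepsilon>0$, the image of the map
\[
H:Q\to Q,\qquad H(u,t):=(1-\varepsilon)\gamma(t)+\varepsilon\,(u,t),
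\]
also misses $C\setminus V$. If $\gamma$ is affine on an interval $J$, then $H$
is affine on $B\times J$ with determinant
$\varepsilon^{N-1}\bigl((1-\varepsilon)\gamma_N'+\varepsilon\bigr)$. So,
avoiding finitely many values of $\varepsilon$, we may assume that $H$ is
injective on each of these finitely many slabs. Then $H^{-1}(C)$ is a finite
union of compact sets, each homeomorphic to a subset of $C\cap V$. It is a
cutting set by (B). The sum theorem and Lemma \ref{lem-dim} give
$\dim(C\cap V)\ge\dim H^{-1}(C)\ge N-1$.
\end{proof}

\subsection{Periodic points and itineraries}\label{sub-per}

The next two results are \cite[Theorems 1.2.21 and 1.2.22]{Pi-09}; see Remark
\ref{rem-pi} for the domain of $\pi$. The first is a special case of the
second, so its proof is postponed.

\begin{theorem}\label{th-per}
Let $\widetilde X$ be an oriented $N$-dimensional rectangle of $Z$, and let
$\K_0,\dots,\K_{m-1}$, with $m\ge2$, be pairwise disjoint compact sets such
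that $(\K_i,\psi):\widetilde X\str\widetilde X$ for every $i$. Then each $\K_i$
contains a fixed point of $\psi$. Moreover, for every
$(s_i)\in\{0,\dots,m-1\}^{\mathbb Z}$:
\begin{itemize}
\item there are points $w_i\in\K_{s_i}$ with $\psi(w_i)=w_{i+1}$ for all
$i\in\mathbb Z$;
\item if $(s_i)$ is $k$-periodic, then $(w_i)$ can be chosen $k$-periodic;
\item there is a connected cutting set $\mathcal C$ of $X$ with
$\psi^i(\mathcal C)\subseteq\K_{s_i}$ for all $i\ge0$, which has the dimension
and essentiality properties listed in Theorem \ref{th-seq}\,(b).
\end{itemize}
\end{theorem}

\begin{theorem}\label{th-seq}
For $i\in\mathbb Z$, let $\widetilde X_i$ be an oriented $N$-dimensional
rectangle of $Z$, defined by a homeomorphism $h_i$, and suppose that
$(\K_i,\psi_i):\widetilde X_i\str\widetilde X_{i+1}$. Then:
\begin{itemize}
\item[(a)] There are points $w_i\in\K_i$ with $\psi_i(w_i)=w_{i+1}$ for all
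$i\in\mathbb Z$.
\item[(b)] For each $j$ there is a connected cutting set
$\mathcal C_j\subseteq\K_j$ of $X_j$, each point $y_j$ of which starts a
sequence $(y_i)_{i\ge j}$ with $y_i\in\K_i$ and $\psi_i(y_i)=y_{i+1}$. The
dimension of $\mathcal C_j$ is at least $N-1$ at each of its points,
$\dim(\mathcal C_j\cap\vartheta X_j)\ge N-2$, and
$\pi:h_j^{-1}(\mathcal C_j)\cap L\to\mathbb R^{N-1}\setminus\{0\}$ is
essential.
\item[(c)] If $j<l$ and $\widetilde X_j=\widetilde X_l$, there are points
$z_i\in\K_i$ $(j\le i<l)$ such that $\psi_i(z_i)=z_{i+1}$, where $z_l:=z_j$.
\end{itemize}
\end{theorem}

\begin{proof}
For $j<l$ put $\Psi_{j,l}:=\psi_{l-1}\circ\dots\circ\psi_j$ and
\[
\K_{j,l}:=\{x\in\K_j:\ \Psi_{j,i}(x)\in\K_i\text{ for }j<i<l\}.
\]
By induction on $l$, the set $\K_{j,l}$ is compact and $\Psi_{j,l}$ is
continuous on it. Up to parametrization, the image of the subpath in Definition
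\ref{def-sap} is a crossing of the next rectangle, so the definition can be
applied to it again. After $l-j$ steps we get
\begin{equation}\label{eq-comp}
(\K_{j,l},\Psi_{j,l}):\widetilde X_j\str\widetilde X_l .
\end{equation}
Now (c) follows from Theorem \ref{th-fp}.

By \eqref{eq-comp}, the sets $\K_{j,l}$, $l>j$, are cutting sets of $X_j$. They
decrease with $l$, so $S_j:=\bigcap_{l>j}\K_{j,l}$ is a cutting set by (A).
Its points are those that start a sequence as in (b). Apply Lemma \ref{lem-min}
to $h_j^{-1}(S_j)$, and Lemma \ref{lem-dim} to the resulting set $C$. Then
$\mathcal C_j:=h_j(C)$ satisfies (b).

For (a), consider in the compact space $\prod_{i\in\mathbb Z}\K_i$ the closed
sets
\[
A_n:=\{(w_i):\ \psi_i(w_i)=w_{i+1}\text{ for all }i\ge-n\},\qquad n\ge0.
\]
They decrease, and they are nonempty because $S_{-n}\ne\emptyset$. So they have
a common point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-per}]
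The fixed points come from Theorem \ref{th-fp}. For the rest, apply Theorem
\ref{th-seq} to the pairs $(\K_{s_i},\psi)$, with all rectangles equal to
$\widetilde X$. In the periodic case, use (c) with $j=0$ and $l=k$, and repeat
the resulting finite orbit.
\end{proof}

\begin{remark}\label{rem-pi}
In \cite{Pi-09} the domain of $\pi$ in (b) is written
$h_j^{-1}(\mathcal C_j)\cap\partial Q$. Whenever $\pi$ has no zero on this
larger set, it is essential there too, since a homotopy to a constant would
restrict to $h_j^{-1}(\mathcal C_j)\cap L$. So (b) contains the statement of
\cite{Pi-09} whenever that statement is meaningful. Zeros can occur. If
$X_i=Q$, $\K_i=B\times[0,1/2]$ and $\psi_i(u,t)=(u,2t)$ for all $i$, then
necessarily $\mathcal C_j=Q_\ell$, and $\pi$ vanishes at its centre.\eor
\end{remark}

\section{Chaotic dynamics}\label{sec-ch}

We finish with the dynamical consequences drawn in
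\cite[Theorems 2.1.3 and 2.1.4]{Pi-09}. Let
$\Sigma_m^+:=\{0,\dots,m-1\}^{\mathbb N}$, with the product topology, and let
$\sigma$ be the shift on it.

\begin{definition}\label{def-ch}
A map $\psi$ \emph{induces chaotic dynamics on $m\ge2$ symbols} relative to
pairwise disjoint compact sets $\K_0,\dots,\K_{m-1}$ if the first two listed
conclusions of Theorem \ref{th-per} hold for every two-sided sequence of
symbols.
\end{definition}

\noindent
Thus every map satisfying the hypotheses of Theorem \ref{th-per} induces
chaotic dynamics, which is \cite[Theorem 2.1.3]{Pi-09}. The passage from
Definition \ref{def-ch} to the usual features of chaos is standard. In the last
part of the proof below, the choice of a minimal set is the idea of Auslander
and Yorke \cite{AuYo-80}.

\begin{theorem}\label{th-cons}
Let $\psi$ induce chaotic dynamics relative to $\K_0,\dots,\K_{m-1}$, and let
it be continuous on $\K:=\bigcup_i\K_i$. Let $\mathcal P$ be the set of
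periodic points whose orbit lies in $\K$, and put
$\mathcal I:=\overline{\mathcal P}$. Then:
\begin{itemize}
\item[(i)] $\mathcal I$ is compact and $\psi(\mathcal I)=\mathcal I$;
\item[(ii)] there is a continuous surjection $\theta:\mathcal I\to\Sigma_m^+$
with $\theta\circ\psi=\sigma\circ\theta$;
\item[(iii)] every $k$-periodic sequence is the image under $\theta$ of a
$k$-periodic point;
\item[(iv)] the topological entropy of $\psi$ on $\mathcal I$ is at least
$\log m$;
\item[(v)] there is a compact set $\Lambda\subseteq\mathcal I$, with
$\psi(\Lambda)=\Lambda$ and $\theta(\Lambda)=\Sigma_m^+$, on which $\psi$ is
topologically transitive and sensitive to initial conditions.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\psi(\mathcal P)=\mathcal P\subseteq\K$, continuity and compactness give
(i). Define $\theta(x)$ as the itinerary $(s_n)$ given by
$\psi^n(x)\in\K_{s_n}$. Each $s_n$ is a locally constant function of $x$, so
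$\theta$ is continuous, and clearly $\theta\circ\psi=\sigma\circ\theta$.
Property (iii) holds by Definition \ref{def-ch}. So the compact set
$\theta(\mathcal I)$ contains the periodic sequences, which are dense, and (ii)
follows. Property (iv) holds because $\sigma$ has entropy $\log m$ and entropy
does not increase on passing to a factor \cite[Chapter 7]{Wa-82}.

For (v), consider the compact sets $A\subseteq\mathcal I$ with
$\psi(A)\subseteq A$ and $\theta(A)=\Sigma_m^+$. The fibres of $\theta$ are
compact, so this family is closed under intersections of chains, and it has a
minimal member $\Lambda$. Choose $x\in\Lambda$ such that $\theta(x)$ contains
every finite word. The $\omega$-limit set $\omega(x)\subseteq\Lambda$ is
compact, satisfies $\psi(\omega(x))=\omega(x)$, and is mapped by $\theta$ onto
$\omega(\theta(x))=\Sigma_m^+$. By minimality it equals $\Lambda$. So the orbit
of $x$ visits each nonempty open set $V\subseteq\Lambda$ infinitely often,
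which gives transitivity. Take two visits $\psi^a(x),\psi^b(x)\in V$ with
$a<b$. As $\theta(x)$ is not eventually periodic, their $n$-th iterates lie in
different sets $\K_i$ for some $n\ge1$. These iterates are at least $\eta$
apart, where $\eta>0$ is the least distance between two of the sets $\K_i$. For
any $y\in V$, one of them is then at least $\eta/2$ away from $\psi^n(y)$. This
proves sensitivity.
\end{proof}

\end{document}
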